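\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand*\F{\mathbb{F}_2}
\newcommand*\E{\mathbb{E}}
\newcommand*\tr{\mathrm{tr}}
\newcommand*\per{\mathrm{per}}
\newcommand*\stmt[1]{\par\medskip\noindent{\bf #1:}}
\newcommand*\pf{\par\smallskip\noindent{\em Proof}: }
\newcommand*\eop{$\rule{5pt}{5pt}$\par\medskip}

\title{Monte Carlo simulation of random circuit sampling with joint Clifford read-out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a classical algorithm that samples the output of an arbitrary Clifford circuit acting jointly on $T$ copies of one Haar-random state of $n$ qubits. The run time is polynomial in $n$, $T$ and the size of the circuit, and the total variation error is at most $4(nT/2^{n/5})^{1/2}$. Earlier polynomial-time methods read out the copies one or a few at a time. Our algorithm rests on a pairing theorem: for each read-out, the copies can be replaced by independent Bell pairs and random bit strings. A suitable pairing exists for $T=o(2^{n/2}/n)$, and this range is optimal up to the factor $n$. The simulation extends to adaptively chosen rounds of read-outs. In contrast, sampling with small relative error would collapse the polynomial hierarchy.
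\end{abstract}

\section{Introduction}

Random circuit sampling (RCS) is a standard benchmark for quantum processors \cite{aru19}. In its idealized form, a Haar-random unitary prepares a uniformly distributed state $v$ in dimension $D=2^n$, and many copies of this state are measured. One may ask whether a classical computer can produce data with the same distribution, where the choice of $v$ counts as part of the random experiment. This is the task studied here. It differs from simulating a circuit whose gates are given as input.

Raab \cite{raa25} proposed sampling the random state in place of the circuit. For large systems, his algorithm produces one bit string and one probability for each state. Oh's frozen-tree algorithm \cite{oh26a} produces any number of bit strings from the same state, and the underlying recursion has been extended to amplitudes \cite{oh26b}. Both algorithms concern read-out in the computational basis.

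A quantum processor can also entangle several copies before measuring them. Bell sampling \cite{han24} and stabilizer testing \cite{gro21} do so with Clifford gates. The Gottesman--Knill theorem \cite{aar04} does not apply, because a random state is far from every stabilizer state. Random stabilizer states reproduce up to three copies exactly \cite{kue15}, but Clifford operations on six copies detect the substitution \cite{gro21}. For more copies one can use designs with few non-Clifford gates \cite{haf23,zha25,bit25}. Each copy then contributes such gates, so the resulting bounds on the simulation time \cite{bra16a} are at least exponential in the number $T$ of jointly measured copies. To our knowledge, no algorithm polynomial in $n$ and $T$ has been given.

In this paper, we show that every joint Clifford read-out can be sampled in polynomial time with total variation error at most
\[
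4\sqrt{nT/D^{1/5}} .
\]
The error is thus exponentially small even for $T=2^{n/6}$. The idea is that a Clifford read-out can only test whether two copies are equal along a set of disjoint pairs. We find these pairs and supply each of them with a symmetric Bell state.

In Secs.~\ref{copies} and \ref{cost} we describe a read-out by a binary subspace and define the cost of a pairing. Sec.~\ref{dist} proves that a good pairing exists almost up to $T=\sqrt D$ (Theorem 1), and Sec.~\ref{alg} gives the sampling algorithm (Theorem 2). We treat adaptive experiments in Sec.~\ref{adapt} and relative errors in Sec.~\ref{rel}, and we close with a discussion in Sec.~\ref{disc}.

\section{Random circuit sampling with joint read-out}

\subsection{Copies of a uniformly distributed state}
\label{copies}

Let $v$ be a uniformly distributed unit vector in $\mathbb{C}^D$. We place $T$ copies in registers $1,\dots,T$, which we call sites. Their average state is \cite{har13}
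\begin{equation}
\label{rho}
\rho_T=\E_v\,|v\rangle\langle v|^{\otimes T}=\frac{1}{D^{(T)}}\sum_{\pi}\pi ,
\qquad D^{(T)}=D(D+1)\cdots(D+T-1),
\end{equation}
where $\pi$ runs over the permutations of the sites.

A {\em Clifford read-out} appends ancilla qubits in the state $|0\rangle$, applies a circuit $\Gamma$ of Hadamard, phase and CNOT gates to all qubits, and measures them in the computational basis. Its size $g$ is the number of gates and ancillas. Intermediate Pauli measurements are included, since their results can be stored in ancillas. We write $P$ for the output distribution on input $\rho_T$, and $\delta(P,Q)=\frac12\sum_b|P(b)-Q(b)|$ for the total variation distance.

A {\em pairing} $M$ is a set of disjoint pairs of sites, possibly empty. The sites outside $M$ are called {\em free}. We define
\[
\tau_M=\bigotimes_{ij\in M}\rho_2\;\otimes\bigotimes_{l\ \mathrm{free}}\frac{\mathbf 1}{D},
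\]
and we write $P_M$ for the output distribution on input $\tau_M$. Our aim is to choose $M$ such that $P_M$ is close to $P$.

We label the Hermitian Pauli operators $\sigma_\alpha$ of one site by $\alpha\in E=\F^{2n}$. For $a=(a_1,\dots,a_T)\in E^T$ we put $\sigma_a=\bigotimes_i\sigma_{a_i}$. The symplectic form $\omega$ vanishes on two labels exactly if the operators commute. A subspace $I$ is isotropic if $I\subseteq I^\perp$, and Lagrangian if $I=I^\perp$. We use the following standard fact: if $\Lambda$ is Lagrangian and $I$ is isotropic, then
\begin{equation}
\label{red}
\big((\Lambda\cap I^\perp)+I\big)/I \quad\mbox{is Lagrangian in}\quad I^\perp/I .
\end{equation}
Indeed, the complement of $(\Lambda\cap I^\perp)+I$ is $(\Lambda+I)\cap I^\perp=(\Lambda\cap I^\perp)+I$. The next statement is the usual reduction of a Clifford circuit to commuting Pauli measurements, see Ref.~\cite{bra16b}.

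\stmt{Proposition 1} For each Clifford read-out one can compute in polynomial time a Lagrangian subspace $L\subseteq E^T$ such that, for all $a\in L$, applying $\sigma_a$ to the input leaves the output distribution unchanged.
\pf Let $\Lambda$ consist of the labels of the operators $\Gamma^\dagger Z'\Gamma$, where $Z'$ is any product of Pauli $Z$ operators. Let $I$ consist of the labels of the products of $Z$ operators on the ancillas. Then $I^\perp/I=E^T$, and we define $L$ by (\ref{red}), which requires only Gaussian elimination. For $a\in L$ we have $\sigma_a\otimes Z''=\pm\Gamma^\dagger Z'\Gamma$ for some such products $Z'$ and $Z''$. Hence $\Gamma(\sigma_a\psi\otimes|0\rangle)=\pm Z'\Gamma(\psi\otimes|0\rangle)$ for every input $\psi$, and $Z'$ does not affect the measurement. \eop

For a pairing $M$ we put
\[
S_M=\{a\in L:\ a_i=a_j \mbox{ for all } ij\in M\},
\]
and we let $L_M$ be the projection of $S_M$ onto the free sites. The space $L_M$ is again Lagrangian. This follows from (\ref{red}) with $\Lambda=L$, if $I$ consists of all labels that satisfy $a_i=a_j$ for $ij\in M$ and vanish on the free sites.

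\subsection{The cost of a pairing}
\label{cost}

For a subspace $V\subseteq\F^T$ we define the {\em cost} $c(V)$ as the rank of the linear map
\[
L\ni a\;\mapsto\;\Big(\sum_i u_ia_i\Big)_{u\in V}.
\]
The cost of a set of vectors is the cost of its span. We identify a site $i$ with the $i$-th unit vector, and a pair $ij$ with the sum of two unit vectors. Sets of sites and sets of pairs thus have a cost, and a single pair costs at most $2n$.

If $a$ is uniformly distributed in $L$, then $c(V)$ is the Shannon entropy of its image, measured in bits. Therefore $c(V|W)=c(V+W)-c(W)$ is a conditional entropy. It is nonnegative, obeys the chain rule, and cannot increase when $W$ is enlarged. Moreover, for $a$ uniform in $S_M$,
\begin{equation}
\label{prob}
\Pr\Big[\sum_i u_ia_i=0\mbox{ for all }u\in V\Big]=2^{-c(V|M)} .
\end{equation}
We note that on the free sites, $c_M=c(\,\cdot\,|M)$ is the cost function of the Lagrangian space $L_M$.

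The following inequality expresses that anticommuting operators cannot be measured together. It is related to the cleaning lemma for stabilizer codes \cite{bra09}. Complements in $\F^T$ refer to the dot product.

\stmt{Proposition 2} Let the dot product have rank $r$ on $V\times W$. Then the cost function of any Lagrangian subspace satisfies
\[
c(V\,|\,V\cap W^\perp)+c(W\,|\,W\cap V^\perp)\ge 2nr .
\]
\pf We write $E^T=\F^T\otimes E$, so that $\omega(u\otimes\alpha,u'\otimes\alpha')=(u\cdot u')\,\omega(\alpha,\alpha')$. The cost $c(V)$ is the rank of $\omega$ on $L\times(V\otimes E)$. Since $L=L^\perp$,
\[
c(V)=2n\dim V-\dim K_V,\qquad K_V=L\cap(V\otimes E).
\]
Let $V_0=V\cap W^\perp$ and $W_0=W\cap V^\perp$. The spaces $(V/V_0)\otimes E$ and $(W/W_0)\otimes E$ have dimension $2nr$ and are dual to each other under $\omega$. The image of $K_V$ in the first space has dimension $\dim K_V-\dim K_{V_0}=2nr-c(V|V_0)$. Likewise, the image of $K_W$ in the second has dimension $2nr-c(W|W_0)$. These images annihilate each other because $L$ is isotropic. Their dimensions therefore add up to at most $2nr$. \eop

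We need two special cases. Choosing $W=V$ gives
\begin{equation}
\label{self}
c(V)\ge c(V\cap V^\perp)+n\big(\dim V-\dim(V\cap V^\perp)\big).
\end{equation}
Next, let $i,j,k$ be distinct sites, and let $R,R'$ be disjoint sets of other sites. If $V$ is spanned by $ij$ and $R$, and $W$ by $jk$ and $R'$, then $r=1$ and
\begin{equation}
\label{mono}
c(ij\,|\,R)+c(jk\,|\,R')\ge 2n .
\end{equation}
In particular, pairs that cost less than $n$ are disjoint.

Let $\lambda\le n/2$. We call a pairing $M$ {\em $\lambda$-admissible} if
\begin{enumerate}
\item[(A)] $c(A\,|\,M\setminus A)\le\frac n2|A|$ for every $A\subseteq M$, and
\item[(B)] $c(F\,|\,M)\ge\lambda|F|$ for every pairing $F$ of free sites.
\end{enumerate}
For read-out in the computational basis, $c(F)=n|F|$, and the empty pairing is admissible. For Bell sampling, the measured pairs have cost zero and form an admissible pairing.

In general, the costs of single pairs do not reveal $M$. For example, let $T=2m$ with $m\ge4$ even. Let $W$ be spanned by $(1,0,1,0,\dots)$ and by the sums of any two of the pairs $\{2l-1,2l\}$. Then $W=W^\perp$, and $L=W\otimes E$ describes a read-out that measures the differences between $m$ Bell labels. Every single pair has the maximal cost $2n$, but the $m$ pairs $\{2l-1,2l\}$ together also cost only $2n$.

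\subsection{Output distributions}
\label{dist}

We now show that admissible pairings reproduce the output distribution. Let $\nu(a)$ be the number of permutations $\pi$ with $a_{\pi(i)}=a_i$ for all $i$, and define
\[
Z_M=2^{-|M|}\,\E_{a\in S_M}\,\nu(a),\qquad Y_M=\sum_F2^{-c(F|M)} .
\]
The sum runs over all pairings $F$ of free sites, including the empty one. We bound the error in terms of $Z_M$, then $Z_M$ in terms of $Y_M$, and finally $Y_M$ itself. The first step masks the copies with random Pauli operators. Particular masks of this kind have been studied in cryptography \cite{che24a,ana24}.

\stmt{Proposition 3} Let $\theta=\sqrt{6n/D}$ and $T\theta<1$. Then every pairing $M$ satisfies
\[
2\,\delta(P,P_M)\le\frac1D+\left(\frac{Z_M}{1-T\theta}-1+\frac2D\right)^{1/2}.
\]
\pf Call $v$ typical if $|\langle v|\sigma_\alpha|v\rangle|\le\theta$ for all $\alpha\ne0$. For fixed $\alpha\neq0$ and $X=\langle v|\sigma_\alpha|v\rangle$, the variable $(1+X)/2$ has the Beta$(D/2,D/2)$ distribution. The odd moments of $X$ vanish, and
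\[
\E X^{2k}=\frac{(2k-1)!!}{(D+1)(D+3)\cdots(D+2k-1)}\le\frac{(2k-1)!!}{D^k}.
\]
Thus $\E e^{tX}\le e^{t^2/2D}$ and $\Pr[|X|>\theta]\le2e^{-3n}$. By the union bound, $v$ is typical except with probability $2D^2e^{-3n}\le1/D$. Let $\rho'$ be the contribution of the typical states to (\ref{rho}). Then $0\le\rho'\le\rho_T$ and $\tr\,\rho'\ge1-1/D$.

Let $\Delta(\rho)=\E_{a\in S_M}\sigma_a\rho\,\sigma_a$. This channel is self-adjoint and idempotent. By Proposition 1, the input $\Delta(\rho_T)$ has the output distribution $P$, so that
\begin{equation}
\label{tri}
2\,\delta(P,P_M)\le1/D+\|\Delta(\rho')-\tau_M\|_1 .
\end{equation}
The state $\tau_M$ is maximally mixed on the subspace fixed by the swaps $ij\in M$. This subspace has dimension
\[
d_M=\big(D(D+1)/2\big)^{|M|}D^{T-2|M|}\le2^{-|M|}D^{(T)} .
\]
It contains the support of $\Delta(\rho')$, because $\sigma_a$ commutes with these swaps for $a\in S_M$. The Cauchy--Schwarz inequality gives
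\begin{equation}
\label{cs}
\|\Delta(\rho')-\tau_M\|_1^2\le d_M\,\tr\big[\Delta(\rho')^2\big]-2\,\tr\,\rho'+1 .
\end{equation}
Using $\rho'\le\rho_T$ and (\ref{rho}), we further obtain
\[
\tr\big[\Delta(\rho')^2\big]\le\tr\big[\rho'\Delta(\rho_T)\big]
=\frac{1}{D^{(T)}}\,\E_{a\in S_M}\E_v\big[1_{v\ \mathrm{typical}}\;\per\,G\big],
\]
where $\per\,G$ is the permanent of the matrix $G_{ij}=\langle v|\sigma_{a_i}\sigma_{a_j}|v\rangle$. For typical $v$ we have $|G_{ij}|\le1_{a_i=a_j}+\theta$. Expanding the products yields
\[
\per\,G\le\sum_{J\subseteq\{1,\dots,T\}}\theta^{|J|}\;\#\{\pi:\ a_{\pi(i)}=a_i\mbox{ for all }i\notin J\}.
\]
The restriction of such a $\pi$ to the complement of $J$ extends to a permutation that preserves all labels. There are therefore at most $\nu(a)$ restrictions, and each comes from $|J|!$ permutations. Hence
\[
\per\,G\le\nu(a)\sum_k\binom Tk k!\,\theta^k\le\frac{\nu(a)}{1-T\theta}.
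\]
This shows $d_M\tr[\Delta(\rho')^2]\le Z_M/(1-T\theta)$, and the claim follows from (\ref{tri}) and (\ref{cs}). \eop

\stmt{Proposition 4} If $M$ satisfies (A) and $x=T/\sqrt D\le1/8$, then $Z_M\le e^{32x^2}\,Y_M$.
\pf For a permutation $\pi$, consider the graph on the sites whose edges are the pairs of $M$ and the pairs $\{i,\pi(i)\}$ with $\pi(i)\ne i$. Let $V_\pi$ be the span of its edges. By (\ref{prob}),
\[
Z_M=2^{-|M|}\sum_\pi2^{-c(V_\pi|M)} .
\]
A connected component with two sites is either a pair of $M$ or a transposition of two free sites. The latter components form a pairing $F$. We call a component large if it has $m\ge3$ sites. It then consists of $s$ free sites and $d$ pairs of $M$, with $m=s+2d$. Let $A\subseteq M$ be the set of pairs that lie in large components.

The space $V_\pi$ consists of the vectors with even weight on each component. Therefore $V_\pi\cap V_\pi^\perp$ is spanned by the indicator vectors of the components of even size, and it contains $F$ and $M\setminus A$. Its codimension in $V_\pi$ is the sum of $r(m)$ over the large components, where $r(m)=m-1$ for odd $m$ and $r(m)=m-2$ for even $m$. Condition (A) implies
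\[
c\big(F\cup(M\setminus A)\big)\ge c(F\cup M)-\tfrac n2|A| .
\]
Inserting this into (\ref{self}), we find
\[
2^{-c(V_\pi|M)}\le2^{-c(F|M)}\prod_{\mathrm{large}}D^{\,d/2-r(m)} .
\]

The permutation $\pi$ is determined by $F$, by the large components together with a permutation of each, and by one of two choices on each pair of $M\setminus A$. The last choices reduce the prefactor $2^{-|M|}$ to $2^{-|A|}$. If we drop the requirement that the components be disjoint, we obtain
\[
Z_M\le Y_M\prod_X\big(1+w(X)\big)\le Y_M\exp\Big(\sum_Xw(X)\Big),\quad
w(X)=2^{-d}\,m!\,D^{\,d/2-r(m)} .
\]
Here $X$ runs over all unions of $s$ free sites and $d$ pairs of $M$ with $m=s+2d\ge3$.

For given $s$ and $d$ there are at most $T^s(T/2)^d/(s!\,d!)$ such sets. With $k=s+d\ge2$, their total weight is at most
\[
x^k\cdot\Big[D^{\,m/2-r(m)}\,d!\Big]\cdot\binom{m}{2d}\cdot4^{-d}\binom{2d}{d}.
\]
The square bracket is at most 2. For $d\le2$ this follows from $r(m)\ge m/2$. For $3\le d\le T$ it follows from $m/2-r(m)\le2-d$ and $d!\le2d^{\,d-2}\le2D^{\,d-2}$. Since also $m\le2k$ and $\binom{2d}{d}\le4^d$, we conclude that
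\[
\sum_Xw(X)\le\sum_{k\ge2}2x^k\sum_{d=0}^k\binom{2k}{2d}=\sum_{k\ge2}(4x)^k\le32x^2 ,
\]
which proves the claim. \eop

Condition (B) alone would bound $Y_M$ only for $T^2\ll2^\lambda$, since there are about $T^2/2$ pairs. Inequality (\ref{mono}) allows us to replace $T^2$ by $nT$.

\stmt{Proposition 5} If $M$ satisfies (B) with $\lambda\le n/2$, and if $\eta=nT2^{-\lambda}<1/4$, then $Y_M\le1/(1-4\eta)$.
\pf All pairs in this proof consist of free sites. Since $2^{\lambda-1}>T$, we can define $\beta\in[0,1)$ by $2^{\beta(\lambda-1)}=T$. Then $2^{\beta n}\ge T^2$. Fix a pairing $F$ with $j$ pairs. We claim that
\begin{equation}
\label{step}
\sum_e2^{-\beta\,c_M(e|F)}\le2n(j+1),
\end{equation}
where $e$ runs over the pairs that share no site with $F$.

The pairs with $c_M(e|F)\ge n$ contribute at most $(T^2/2)\,T^{-2}=1/2$. The other pairs are disjoint, by (\ref{mono}) applied to $L_{M\cup F}$. Those among them with $c_M(e|F)\ge\lambda-1$ thus contribute at most $(T/2)\,T^{-1}=1/2$. Let $B$ be the set of the remaining pairs. Then $F\cup B$ is a pairing, and (B) gives
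\[
\lambda|B|\le c_M(F\cup B)\le2nj+(\lambda-1)|B| .
\]
Hence $|B|\le2nj$. The sum in (\ref{step}) is therefore at most $1+2nj$, which proves the claim.

A pairing with $k$ pairs can be built one pair at a time in $k!$ ways. The chain rule and (\ref{step}) give
\[
k!\sum_{|F|=k}2^{-\beta c_M(F)}\le\prod_{j=0}^{k-1}2n(j+1)=(2n)^k\,k! .
\]
By (B), we also have $2^{-(1-\beta)c_M(F)}\le2^{-(1-\beta)(\lambda-1)k}=(2T2^{-\lambda})^k$. Together, these bounds give $\sum_{|F|=k}2^{-c_M(F)}\le(4\eta)^k$, and we sum over $k\ge0$. \eop

\stmt{Theorem 1} Consider any Clifford read-out of $T$ copies.
\begin{enumerate}
\item[(i)] Every $\lambda$-admissible pairing satisfies $\delta(P,P_M)\le3\sqrt{nT2^{-\lambda}}$.
\item[(ii)] There is a pairing with $\delta(P,P_M)\le3\sqrt{nT/D^{1/2}}$.
\item[(iii)] For read-out in the computational basis and $T\ge\sqrt D$, every pairing has $\delta(P,P_M)\ge e^{-1/2}-e^{-1}-o(1)$ as $n\to\infty$.
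\end{enumerate}
\pf (i) We may assume $\eta=nT2^{-\lambda}\le1/9$, since the bound is trivial otherwise. As $\lambda\le n/2$, we have $x\le\eta$, $T\theta\le\sqrt6\,\eta$ and $1/D\le\eta^2$. Propositions 4 and 5 give
\[
\frac{Z_M}{1-T\theta}\le f(\eta)=\frac{e^{32\eta^2}}{(1-4\eta)(1-\sqrt6\,\eta)} .
\]
The power series of $f$ has nonnegative coefficients, so $f$ is convex on $[0,1/9]$. From $f(0)=1$ and $f(1/9)<3.7$ we get $f(\eta)-1\le24.3\,\eta$, and hence $f(\eta)-1+2/D\le25\eta$. Proposition 3 yields $2\,\delta(P,P_M)\le\eta^2+5\sqrt\eta\le6\sqrt\eta$.

(ii) Let $M$ minimize $c(M)-\frac n2|M|$ over all pairings. Comparison with $M\setminus A$ gives (A), and comparison with $M\cup F$ gives (B) with $\lambda=n/2$.

(iii) Consider the event that the first $t=\lceil\sqrt D\,\rceil$ bit strings are distinct. By (\ref{rho}), its probability under $P$ is $\prod_{j<t}\frac{D-j}{D+j}\to e^{-1}$. For uniform strings it is $\prod_{j<t}(1-j/D)\to e^{-1/2}$. Measuring $\rho_2$ gives $(b,b')$ with probability $(1+1_{b=b'})/(D(D+1))$, which is within distance $1/D$ of uniform. Under $P_M$, the first $t$ strings are therefore within distance $t/D\to0$ of uniform. \eop

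\subsection{Sampling algorithm}
\label{alg}

Let $\Phi=D^{-1/2}\sum_b|b,b\rangle$. The Bell states $(\sigma_\alpha\otimes\mathbf 1)\Phi$ form an orthonormal basis of two sites, and the swap acts on them by transposing $\sigma_\alpha$. Thus $\rho_2$ is the uniform mixture of the Bell states for which $\sigma_\alpha$ has an even number of Pauli $Y$ factors. This gives an exact sampler for $P_M$ with polynomial expected run time.

\medskip
{\bf \underline{Algorithm 1}}
\begin{enumerate}
\item For each pair of $M$, draw $\alpha\in E$ uniformly until $\sigma_\alpha$ has an even number of $Y$ factors. Assign the state $(\sigma_\alpha\otimes\mathbf 1)\Phi$ to the pair.
\item Assign a uniformly random bit string to each free site.
\item Simulate the read-out on this stabilizer state with the tableau algorithm of Ref.~\cite{aar04}.
\end{enumerate}

It remains to find $M$ without searching through all pairings. To expose pairs that are only cheap collectively, as in the example of Sec.~\ref{cost}, we condition on a random set of sites. Random conditioning is a known device in correlation rounding \cite{rag12}.

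Given $M$, put the free sites in a uniformly random order. For a pair $e=ij$ of free sites, let $R_e$ be the set of free sites other than $i$ and $j$ that precede the later of the two. We define the {\em score}
\[
y_e=\E\;c_M(e\,|\,R_e).
\]

\stmt{Proposition 6} Every pairing $F$ of free sites satisfies $c_M(F)\ge\sum_{e\in F}y_e$. Moreover, $y_{ij}+y_{jk}\ge2n/3$ for distinct free sites $i,j,k$.
\pf Fix an order, and sort the pairs of $F$ by their later site. Both sites of each pair before $e$ lie in $R_e$. The chain rule therefore gives $c_M(F)\ge\sum_ec_M(e|R_e)$, and we average over the order.

For the second claim, we generate the order by independent uniform times in $[0,1]$. The later of the times of $i$ and $j$ has density $2u$. Given its value $u$, site $k$ comes later still with probability $1-u$. In that case $R_{ij}$ is distributed as a set $R(u)$ that contains each free site other than $i,j,k$ independently with probability $u$. Costs are nonnegative, so
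\[
y_{ij}\ge\int_0^12u(1-u)\,\E\,c_M\big(ij\,|\,R(u)\big)\,du .
\]
The same bound holds for $jk$, and there we substitute $1-u$ for $u$. The set $R(1-u)$ is distributed as the complement of $R(u)$ among the free sites other than $i,j,k$. Applying (\ref{mono}) to $L_M$, we obtain $y_{ij}+y_{jk}\ge2n\int_0^12u(1-u)\,du=2n/3$. \eop

The pairs with score below $n/3$ are thus disjoint. On the subsets of these pairs we can optimize exactly, because entropy is submodular. We use the fact that a minimizer of a submodular function on the subsets of an $m$-element set can be found with a number of evaluations and operations polynomial in $m$ \cite{sch00}.

\medskip
{\bf \underline{Algorithm 2}}
\begin{enumerate}
\item Compute $L$. Set $M=\emptyset$ and $N=\lceil8n^2\ln(T^3D)\rceil$.
\item Draw $N$ new random orders of the free sites. For each pair $e$ of free sites, let $\bar y_e$ be the sample mean of $c_M(e|R_e)$.
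\item Let $C=\{e:\ \bar y_e\le n/3-1/2\}$. If $C$ is not a pairing, go to step 5.
\item Find $A\subseteq C$ minimizing $c_M(A)-\frac n2|A|$. If the minimum is negative, replace $M$ by $M\cup A$ and return to step 2.
\item Run Algorithm 1 with $M$.
\end{enumerate}

\stmt{Theorem 2} For every Clifford read-out of $T$ copies, Algorithm 2 runs in expected time polynomial in $n$, $T$ and $g$. Its output distribution $Q$ satisfies
\[
\delta(P,Q)\le4\sqrt{nT/D^{1/5}} .
\]
\pf We may assume $T\ge2$, since $\rho_1=\tau_\emptyset$. Every pass except the last enlarges $M$, so there are at most $T$ passes. Each cost is the rank of a binary matrix of polynomial size. This proves the claim on the run time.

The algorithm computes at most $T^3/2$ sample means of variables in $[0,2n]$. By Hoeffding's inequality, each has an error of $1/2$ or more with probability at most $2e^{-N/8n^2}$, given the earlier passes. Except with probability $1/D$, we thus always have $|\bar y_e-y_e|<1/2$. We assume this in the following. Then $y_e<n/3$ for $e\in C$, so that $C$ is a pairing by Proposition 6. For $e\notin C$ we have $y_e>n/3-1$.

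We first show that step 4 preserves (A), which holds for $M=\emptyset$. Let $M'=M\cup A$ and $B=B_1\cup B_2$ with $B_1\subseteq M$ and $B_2\subseteq A$. By the chain rule,
\[
c(B\,|\,M'\setminus B)=c(B_1\,|\,M'\setminus B)+c(B_2\,|\,M'\setminus B_2).
\]
The first term is at most $c(B_1|M\setminus B_1)\le\frac n2|B_1|$. The second equals $c_M(A)-c_M(A\setminus B_2)$, which is at most $\frac n2|B_2|$ because $A$ is a minimizer.

Now let $M$ be the final pairing, and let $F$ be a pairing of its free sites. The stopping rule and Proposition 6 give, respectively,
\[
c_M(F)\ge c_M(F\cap C)\ge\frac n2\,|F\cap C|,\qquad
c_M(F)\ge\Big(\frac n3-1\Big)|F\setminus C| .
\]
Adding these inequalities with weights $2/5$ and $3/5$ proves (B) with $\lambda=(n-3)/5$. By Theorem 1(i),
\[
\delta(P,Q)\le3\cdot2^{3/10}\sqrt{nT/D^{1/5}}+1/D .
\]
Here $3\cdot2^{3/10}<3.7$, and $1/D\le0.3\,D^{-1/10}$ for $n\ge2$. For $n=1$ the asserted bound exceeds 1. \eop

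We note that the theorem also covers Pauli noise on the copies and in the read-out, provided that the noise is independent of $v$ and can be sampled efficiently. Once the errors are drawn, the circuit is again a Clifford read-out.

\subsection{Sampling adaptive experiments}
\label{adapt}

Let us consider an experiment with at most $K$ rounds, all of which use the same state $v$. In round $k$, a classical controller chooses a number $T_k$ of new copies and a Clifford read-out for them, depending on all earlier results. No qubits are kept between rounds, and $\sum_kT_k\le T$ always holds.

The rounds can be separated by a known argument. It rests on Bombieri's inequality \cite{bea90} and has been used for lower bounds in quantum learning \cite{che21,che24b}. We include it for completeness.

\stmt{Theorem 3} If each round is simulated by Algorithm 2, then the distribution of the complete record of the experiment has total variation error at most
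\[
\frac{T^2}{2D}+4\sqrt{nKT/D^{1/5}} .
\]
\pf Let $\Sigma_t$ be the sum of all permutations of $t$ sites. For vectors $w$ on $t$ sites and $w'$ on $t'$ sites, we have
\begin{equation}
\label{bomb}
\langle w\otimes w'|\Sigma_{t+t'}|w\otimes w'\rangle\ge\langle w|\Sigma_t|w\rangle\,\langle w'|\Sigma_{t'}|w'\rangle .
\end{equation}
Indeed, neither side changes if we project $w$ and $w'$ onto their symmetric subspaces. A permutation that moves $j$ sites from the first group to the second then contributes as much as a swap of $j$ sites between the groups. This contribution is the trace of the product of the two reduced density operators on $j$ sites, which is nonnegative. The terms with $j=0$ give the right-hand side.

We fix the random bits of the controller. A record then determines the numbers $T_k$ and rank-one measurement operators $|w_k\rangle\langle w_k|$. With $t=\sum_kT_k$, its probability is $\langle\otimes_kw_k|\rho_t|\otimes_kw_k\rangle$. If each round used an independent random state, the probability would be $\prod_k\langle w_k|\rho_{T_k}|w_k\rangle$. By (\ref{rho}) and (\ref{bomb}), the former is at least the latter multiplied by
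\[
\frac{\prod_kD^{(T_k)}}{D^{(t)}}\ge\frac{D^t}{D^{(t)}}\ge1-\frac{T^2}{2D}.
\]
The two distributions of records are thus within distance $T^2/2D$.

Finally, we couple the experiment with independent states to the simulation, one round at a time. By Theorem 2, the probability that they ever differ is at most the largest possible value of $\sum_k4\sqrt{nT_k/D^{1/5}}$. The claim follows from $\sum_k\sqrt{T_k}\le\sqrt{KT}$. \eop

\subsection{Sampling with relative error}
\label{rel}

In the computational basis, the output distribution can be sampled exactly \cite{oh26a}. This is unlikely to extend to joint read-outs. The reason is the six-copy magic state concentration of Rizzo and Leone \cite{riz26}, which we combine with the postselection argument of Ref.~\cite{bre11}.

\stmt{Proposition 7} Suppose that a classical polynomial-time algorithm samples, for every Clifford read-out with $T=n$, a distribution $Q$ with $P(b)/1.1\le Q(b)\le1.1\,P(b)$ for all $b$. Then the polynomial hierarchy collapses to its third level.
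\pf Postselect the last $n-1$ qubits of every copy on 0. This leaves $T$ copies of a vector $\xi|0\rangle+\zeta|1\rangle$, and $\xi\zeta(\xi^4-\zeta^4)\ne0$ almost surely. On six of these qubits, postselect $Z^{\otimes6}=X^{\otimes6}=-1$. The result is $\frac12\xi\zeta(\xi^4-\zeta^4)(h_1-h_5)$, where $h_k$ is the sum of the bit strings of weight $k$. Postselecting two of the six qubits on 0 leaves
\[
|1000\rangle+|0100\rangle+|0010\rangle+|0001\rangle .
\]
These four strings are affinely independent, and so are the four strings $(b,b',bb',0)$ with $b,b'\in\F$. A circuit of NOT and CNOT gates maps the first set to the second. A Hadamard gate on the third qubit then gives the state $\mathrm{CCZ}|{+}{+}{+}\rangle$. Applying CNOT gates from three data qubits to this state and postselecting it on $000$ performs a CCZ gate on the data.

Thus a postselected circuit of Clifford gates and $m$ CCZ gates is realized exactly by a postselected Clifford read-out with $n=T=6m$. Such circuits decide every language in PP with error at most $1/10$ \cite{aar05}. Replacing $P$ by $Q$ changes conditional probabilities by a factor of at most $1.21$. Hence PP is contained in postselected BPP, which implies the collapse \cite{bre11}. \eop

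\section{Discussion}
\label{disc}

The samplers of Refs.~\cite{raa25,oh26a} reproduce the bit strings obtained from a random state in one fixed basis. We have shown that efficient classical sampling remains possible when the copies are entangled by an arbitrary Clifford circuit before they are measured. This includes random Clifford measurements, Bell sampling, stabilizer tests and syndrome measurements of codes that extend over all copies. The run time is polynomial in the number of jointly measured copies, and this number may be exponential in $n$.

The result depends on the size of the individual copies. Six copies of an unknown non-stabilizer qubit state already supply a resource for universal computation \cite{riz26}. For a large random state, Proposition 7 reaches this resource through exponentially rare outcomes. Theorem 1 shows that, up to a small additive error, a Clifford read-out sees only the exchange symmetry of disjoint pairs.

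Like Refs.~\cite{raa25,oh26a}, we sample from the ensemble and do not take a description of the random circuit as input. Our bounds apply to every test that sees the read-out circuits and their results. They do not apply to cross-entropy benchmarking against a specified circuit, and they do not refute the quantum advantage claimed for that task.

Two questions remain open. First, a good pairing exists for $T=o(D^{1/2}/n)$, but we have only shown how to find one efficiently for $T=o(D^{1/5}/n)$. In between, Algorithm 1 needs the pairing as advice, which consists of $O(T\log T)$ bits depending only on the read-out. Second, we allow the choice of Clifford gates to depend on earlier rounds, but not on measurement results within the same round. It would be interesting to know whether the simulation extends to that case.

\end{document}
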